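\documentclass{article}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Further analytic observations on partitions into a given number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

1. Let positive integers $n$ and $k$ be given. Write $p(n,k)$ for the number of partitions of $n$ into exactly $k$ parts, $Q(n,k)$ for the number with $k$ unequal parts, and $p(n)$ for the number of all partitions of $n$. Define $P_k(m)$, which is zero for $m<0$, by
\[
H_k(z)=\frac1{(1-z)(1-z^2)\cdots(1-z^k)}=\sum_m P_k(m)z^m .
\]
Euler\footnote{L. Euler, \emph{Observationes analyticae variae de combinationibus}, Comm. Acad. Sci. Petrop. \textbf{13} (1751), 64--93, translated by J. Bell. Our $p(n,k)$ and $Q(n,k)$ are his $n^{(k)}$ and $n^{(k)i}$.} solved Naud\'e's two problems by proving that
\[
p(n,k)=P_k(n-k),\qquad Q(n,k)=P_k\Big(n-\frac{k(k+1)}2\Big).
\]
We shall often use that $P_k(m)$ is nondecreasing in $m$, and that $P_{k-1}(m)=P_k(m)-P_k(m-k)$. Throughout, $K$ stands for $k+1$.

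\medskip
2. Each of Euler's series keeps $k$ fixed and lets $n$ run. Keeping $n$ fixed instead, we obtain a row, which for $n=10$ is
\[
p(10,k)=1,\ 5,\ 8,\ 9,\ 7,\ 5,\ 3,\ 2,\ 1,\ 1 .
\]
This row is unimodal: it rises and then falls. A positive sequence $c_k$ is certainly unimodal if it is log-concave, that is, if $c_k^2\ge c_{k-1}c_{k+1}$ throughout. We are led to the following problem.

\emph{To determine which rows of the numbers $p(n,k)$ and $Q(n,k)$ are unimodal, and in what range of $k$ they are log-concave.}

\medskip
3. Auluck, Chowla and Gupta\footnote{J. Indian Math. Soc. \textbf{6} (1942), 105--112.} conjectured that every row $p(n,\cdot)$ is unimodal. Szekeres\footnote{Quart. J. Math. Oxford (2) \textbf{2} (1951), 85--108, and \textbf{4} (1953), 96--111.} proved that both kinds of rows are unimodal for sufficiently large $n$. As far as I know, no explicit threshold has been given, and log-concavity across a row has not been established. At the other end, unimodality of $p(n,\cdot)$ has been reported from machine computation for $n\le2000$.\footnote{I quote this report from memory of E. R. Canfield, S. Corteel and C. D. Savage, \emph{Durfee polynomials}, Electron. J. Combin. \textbf{5} (1998), R32. I have not repeated the computation. Theorems 1--3 do not use it.}

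Nicolas, and later DeSalvo and Pak,\footnote{J.-L. Nicolas, Bull. Soc. Math. France \textbf{106} (1978), 129--160; S. DeSalvo and I. Pak, Ramanujan J. \textbf{38} (2015), 61--73.} proved that
\begin{equation}\label{NDP}
p(j)^2>p(j-1)p(j+1)\qquad(j\ge26),
\end{equation}
which we shall use. Gajdzica\footnote{K. Gajdzica, arXiv:2206.04752.} treated log-concavity in $m$ of functions such as $P_k(m)$, with thresholds depending on $k$. The corresponding questions for other statistics were settled recently: for the rank and crank by Mao, Shi and Zhu, and for the Durfee square by Huang and Zhang.\footnote{J. Mao, W. Shi and B.-X. Zhu, arXiv:2611.06757; J. Huang and G. Zhang, arXiv:2611.19665.}

\medskip
4. We prove three theorems.

\smallskip
\textbf{Theorem 1.} \emph{If $n>2000$, then
\[
p(n,k)^2>p(n,k-1)\,p(n,k+1)\qquad\text{for }2\le k\le n-26,
\]
and the whole row $p(n,\cdot)$ is unimodal.}

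\smallskip
The range of $k$ is best possible, since at $k=n-25$ the inequality would read $1958^2>2436\cdot1575$, which is false. Theorem 1 also closes the gap between Szekeres' theorem and the computation of \S3. \emph{Granting that finite check, the conjecture of Auluck, Chowla and Gupta holds for every $n$.}

\smallskip
\textbf{Theorem 2.} \emph{If $n>2000$, the row $Q(n,\cdot)$ is unimodal. Moreover, when $k\ge2$ and $Q(n,k)>0$, the inequality
\[
Q(n,k)^2>Q(n,k-1)\,Q(n,k+1)
\]
holds if $n\ge450000$, and also if $n>2000$ and $k(k+2)\le n$.}

\smallskip
\textbf{Theorem 3.} \emph{For all $k\ge16$ and all $m\ge1685$,
\[
P_k(m)^2>P_k(m-1)P_k(m+1).
\]}

5. For $k\le14$ an elementary argument suffices. For larger $k$, one exact identity turns the inequality of Theorem 1 into the concavity of a probability distribution at its mean. This concavity is then read from a single Fourier integral with a nonnegative weight, so no asymptotic expansion is needed.

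The probabilistic model is that of Fristedt, which Romik applied to $p(n,k)$. Taking differences under the integral sign in order to prove unimodality is a device I know from Odlyzko and Richmond.\footnote{B. Fristedt, Trans. Amer. Math. Soc. \textbf{337} (1993), 703--735; D. Romik, European J. Combin. \textbf{26} (2005), 1--17; A. M. Odlyzko and L. B. Richmond, European J. Combin. \textbf{3} (1982), 69--84.} All the constants below can be checked with a pocket calculator.

\medskip
6. Fix $k\ge1$ and $m\ge0$, and put
\[
b=P_k,\qquad B=\sum_{i<m}b(i),\qquad U_j=\sum_{r\ge1}b(m-rj).
\]
Compare each term of $U_j$ with the block of $j$ consecutive values of $b$ that ends with it, and with the block that begins with it. Since $b$ is nondecreasing,
\begin{equation}\label{U}
B-(j-1)b(m)\le jU_j\le B .
\end{equation}
Logarithmic differentiation of $H_k$ gives $m\,b(m)=\sum_{j\le k}jU_j$. Hence
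\begin{equation}\label{B}
\frac mk\le\frac B{b(m)}\le\frac mk+\frac{k-1}2 .
\end{equation}

7. Take $m=n-k$. Then $p(n,k)=b(m)$ and $p(n,k+1)=\sum_{r\ge0}b(m-1-rK)$. The same comparison of blocks gives $B\le K\,p(n,k+1)\le B+k\,b(m)$, so by \eqref{B}
\[
\frac{n-k}{k(k+1)}\le\frac{p(n,k+1)}{p(n,k)}\le\frac{n+\frac32k(k-1)}{k(k+1)} .
\]
The upper bound for $k$ is less than the lower bound for $k-1$ when
\[
2n>\tfrac32k(k-1)^2+k^2-1 .
\]
For $k\le14$ the right side is at most $3744$.

Next take $m=n-k(k+1)/2\ge0$. Then $Q(n,k)=b(m)$ and $Q(n,k+1)=U_K$, so by \eqref{U} and \eqref{B}
\begin{equation}\label{Qratio}
\frac{n-\frac12k(3k+1)}{k(k+1)}\le\frac{Q(n,k+1)}{Q(n,k)}\le\frac{n-k}{k(k+1)} .
\end{equation}
Here the corresponding condition is $2n>\frac12(k^2-1)(3k-2)-k(k-1)$, whose right side is at most $3718$ for $k\le14$. Thus the inequalities of Theorems 1 and 2 hold for $n>2000$ and $2\le k\le14$.

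\medskip
8. From now on let $K\ge16$. For $t>0$ put $q=e^{-t}$, and let $X$ be the random variable with
\[
\Pr(X=m)=\frac{P_K(m)q^m}{H_K(q)} .
\]
Its characteristic function is
\[
\varphi(\theta)=\frac{H_K(qe^{i\theta})}{H_K(q)}=\exp\sum_{\ell\ge1}a_\ell(e^{i\ell\theta}-1),\qquad\text{with all }a_\ell\ge0 .
\]
Put $x_j=jt/2$ and $f(x)=x^2/\sinh^2x$. With sums taken over $1\le j\le K$, define
\[
W=\sum f(x_j),\qquad \beta=\frac1{3W^2}\sum x_j^2f(x_j).
\]
The first three cumulants $\sum_\ell a_\ell\ell^r$ of $X$ are
\[
M=\sum\frac j{e^{jt}-1},\qquad \sigma^2=\frac W{t^2},\qquad \kappa=\frac2{t^3}\sum f(x_j)\,x_j\coth x_j .
\]
Let $\gamma=\kappa/\sigma^3$. Since $x^2\coth^2x\le1+x^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gamma}
\gamma^2\le 4/W+12\beta .
\end{equation}
For $\theta\ge0$ we always write $y=\sigma\theta$. From $1-\cos x\le x^2/2$ and $|\sin x-x|\le |x|^3/6$ we obtain
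\begin{equation}\label{phase}
\varphi(\theta)e^{-iM\theta}=|\varphi(\theta)|e^{i\alpha},\qquad |\varphi(\theta)|\ge e^{-y^2/2},\qquad |\alpha|\le\gamma y^3/6 .
\end{equation}
One more quantity will be needed:
\[
\delta=\sigma^{-2}\min\big(K^2/9,\ K^3q^K/3\big).
\]

9. Call the pair $(K,t)$ \emph{admissible} if it belongs to one of the three classes below. In \S10 we prove the bounds in the last four columns.
\[
\begin{array}{c|c|c||c|c|c|c}
 & K & t\le & W\ge & \beta\le & \delta\le & \gamma^2\le\\ \hline
\text{I} & 16\le K\le32 & K/1500 & 15.7 & 0.001 & 0.004 & 0.27\\
\text{II} & 33\le K\le158 & 1/32 & 31 & 0.008 & 0.03 & 0.23\\
\text{III} & K\ge159 & 1/24 & 76 & 0.009 & 0.06 & 0.17
\end{array}
\]
In particular $\sigma^2=W/t^2>30000$ for every admissible pair.

The mean $M$ decreases continuously from $\infty$ to $0$ as $t$ grows. Also $M\le K/t$ and, by comparison with an integral, $M\le\pi^2/(6t^2)$. Therefore $(K,t)$ is admissible in each of the cases
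\begin{equation}\label{adm}
K\le32,\ M\ge1500;\qquad\quad M\ge1685;\qquad\quad K\ge159,\ M\ge948 .
\end{equation}

10. The function $f$ is decreasing and satisfies $1-x^2/3\le f\le1$. Moreover
\[
\int_0^\infty f=\frac{\pi^2}6,\qquad \int_0^\infty x^2f=\frac{\pi^4}{30},\qquad
\int_a^\infty f\le\frac{(2a^2+2a+1)e^{-2a}}{(1-e^{-2a})^2}.
\]
Thus $W=W(K,t)$ increases with $K$ and decreases with $t$, and
\begin{equation}\label{W}
\frac2t\int_0^{Kt/2}f-1\le W\le\min\Big(K,\frac{\pi^2}{3t}\Big).
\end{equation}
Put $\eta=t^2(K+1)(2K+1)/72$. Then $W\ge K(1-\eta)$, and Chebyshev's sum inequality gives $\beta\le\eta/W$.

In class I we have $\eta<0.0136$ and $Kt<0.683$. The bounds for $W$, $\beta$ and $\delta$ follow.

In class II we have $W\ge W(33,\frac1{32})>31$. By \eqref{W}, $W(158,\frac1{32})>95$. Since $W/K$ decreases with $K$, we get $\sigma^2\ge1024\cdot95K/158>615K$. Hence
\[
\beta\le\frac{(K+1)(2K+1)}{72\cdot615K}<0.008,\qquad \delta\le\frac K{9\cdot615}<0.03 .
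\]

In class III, \eqref{W} gives $W\ge W(159,\frac1{24})>76$. The weighted mean $\sum x_j^2f(x_j)/W$ increases with $K$, so it is at most its value for $K=\infty$. The function $x^2f(x)$ is log-concave, and it is at most $3/2$ because $\sinh x\ge x+x^3/6$. Hence that mean is at most
\[
\frac{\pi^4/(15t)+3/2}{\pi^2/(3t)-1}<2.02 ,
\]
and $\beta<2.02/(3\cdot76)<0.009$. If $Kt\le6$, then $\delta\le36/(9\cdot76)<0.06$. If $Kt>6$, then \eqref{W} gives $tW>3.12$, and
\[
\delta\le\frac{(Kt)^3e^{-Kt}}{3tW}<\frac{216e^{-6}}{9.36}<0.06 .
\]
In all three classes the bound for $\gamma^2$ follows from \eqref{gamma}.

\medskip
11. We need two upper bounds for $|\varphi|$ on $(0,\pi]$. Both come from
\begin{equation}\label{mod}
|\varphi(\theta)|^{-2}=\prod_{j=1}^K\Big(1+\frac{\sin^2(j\theta/2)}{\sinh^2x_j}\Big)
\end{equation}
and from the inequality $1+as\ge(1+a)^s$, valid for $a\ge0$ and $0\le s\le1$. Put
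\[
v=\theta/t,\qquad \omega=\sqrt{t^2+\theta^2},\qquad L=\sqrt{24}/\omega,
\]
so that $y^2=Wv^2$ and $1+v^2=(\omega/t)^2$. The $j$th factor of \eqref{mod} is $1+v^2s_j$, where
\[
s_j=f(x_j)\Big(\frac{\sin vx_j}{vx_j}\Big)^2\in[0,1].
\]
Consequently
\begin{equation}\label{S}
|\varphi(\theta)|\le(1+v^2)^{-S/2},\qquad S=\sum s_j .
\end{equation}
From $(\sin x/x)^2\ge1-x^2/3$ we get
\begin{equation}\label{S1}
S\ge W(1-\beta y^2).
\end{equation}
Both $x/\sinh x$ and $\sin x/x$ are at least $1-x^2/6$. So $s_j\ge(1-j^2/L^2)^2$ for $j\le L$, and comparison with an integral gives
\begin{equation}\label{S2}
S\ge\sum_{j\le\min(K,L)}\Big(1-\frac{j^2}{L^2}\Big)^2\ge\frac8{15}\min(K,L)-1 .
\end{equation}

12. For the second bound, put $c_j=\log\coth x_j$, a positive decreasing sequence. Taking $s=\sin^2(j\theta/2)$ in the $j$th factor of \eqref{mod}, we find
\[
-2\log|\varphi(\theta)|\ge\sum c_j(1-\cos j\theta).
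\]
For a positive integer $N$ let $\theta_N=2\arcsin\frac1{2N+1}$. If $\theta_N\le\theta\le\pi$, then for every $J$
\[
\sum_{j\le J}\cos j\theta=\frac{\sin(J+\frac12)\theta}{2\sin(\theta/2)}-\frac12\le\min(J,N).
\]
Summation by parts now gives $\sum c_j\cos j\theta\le\sum_{j\le N}c_j$. Hence, for $N<K$,
\begin{equation}\label{Pi}
|\varphi(\theta)|\le\Pi_N:=\prod_{j=N+1}^K(\tanh x_j)^{1/2}\qquad(\theta_N\le\theta\le\pi).
\end{equation}

13. The main estimate is this: \emph{for every admissible pair,}
\begin{equation}\label{T}
T:=\sigma^3\int_{2.5/\sigma}^{\pi}(2-2\cos\theta)\,|\varphi(\theta)|\,d\theta<0.78 .
\end{equation}
The proof occupies \S\S13--16. We use $2-2\cos\theta\le\theta^2$ freely, together with the bounds $\sigma^3\le K^{3/2}t^{-3}$ and $\sigma^3\le6t^{-9/2}$, which follow from \eqref{W}.

Consider first the range $\theta\ge\theta_4=0.2226\ldots$. Apply \eqref{Pi} with $N=4$ up to $\theta_2=0.4027\ldots$, and with $N=2$ beyond. We have $\Pi_2\le\sqrt3\,t\,\Pi_4$ and $\int_0^\pi(2-2\cos\theta)\,d\theta=2\pi$. So this range contributes at most
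\[
\sigma^3\,\Pi_4\,(0.022+11t).
\]

In class I, $\tanh x\le x$ bounds this by
\[
K^{3/2}t^{-3}\big((t/2)^{K-4}K!/24\big)^{1/2}(0.022+11t).
\]
This expression increases with $t$, so we may put $t=K/1500$. Passing from $K\le31$ to $K+1$ then multiplies it by at most $\sqrt e\,(K+1)/\sqrt{3000}<1$. For $K=16$ its value is less than $0.16$.

In class II we keep only the factors with $j\le33$, and obtain the bound
\[
6t^{-9/2}\big((t/2)^{29}\,33!/24\big)^{1/2}(0.022+11t).
\]
This increases with $t$, and it is less than $0.051$ at $t=1/32$.

In class III we keep the factors with $j\le159$. For $5\le j\le24$,
\[
t\frac d{dt}\log(\tanh x_j)^{1/2}=\frac{jt}{2\sinh jt}>0.4 ,
\]
and the other factors also increase with $t$. So $t^{-9/2}\Pi_4$ increases with $t$, and we may put $t=1/24$. Now $(\tanh x)^{1/2}\le\exp(-e^{-2x})$ and $\sum_{j=5}^{159}e^{-j/24}>19.86$. The contribution is therefore less than $0.012$.

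\medskip
14. Next consider those $\theta\le\theta_4$ for which $L<K$ in class I, or $L<W$ in classes II and III. Here $\omega<0.227$. Also $\omega>\sqrt2\,t$: in class I because $\omega>\sqrt{24}/32$, and otherwise because $L<\pi^2/(3t)$. By \eqref{S} and \eqref{S2},
\[
-\log|\varphi(\theta)|\ge\Big(\frac{2.61}\omega-1\Big)\log\frac\omega t .
\]
Both factors on the right are positive log-concave functions of $\log\omega$. The product is therefore least at one of the endpoints $\omega=\sqrt2\,t$ and $\omega=0.227$. The contribution to $T$ is at most
\[
6t^{-9/2}\,\frac{\theta_4^3}3\,\max\Big(\sqrt2\,e^{-0.6396/t},\ (t/0.227)^{10.49}\Big).
\]
This increases for $t\le1/24$, and it is less than $0.012$ at $t=1/24$.

\medskip
15. For the remaining $\theta$ we use the inequality
\begin{equation}\label{int}
\int_{y_1}^\infty y^2\Big(1+\frac{y^2}V\Big)^{-c}dy\le\frac{V^{3/2}}{4(c-2)}\Big(1+\frac{y_1^2}V\Big)^{2-c}\qquad(c>2),
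\end{equation}
which follows from $2y/\sqrt V\le1+y^2/V$. We also use that $V\log(1+y^2/V)$ increases with $V$. In particular, by \eqref{int}, the set of $y\ge2.5$ on which
\begin{equation}\label{G}
|\varphi(\theta)|\le(1+y^2/16)^{-7.2}
\end{equation}
contributes less than $0.554$ to $T$.

Let $(K,t)$ be in class I. If $K\omega\le1.8$, the first inequality of \eqref{S2} gives
\[
S\ge K-\omega^2K(K+1)(2K+1)/72\ge0.9K .
\]
Since $v^2\ge y^2/K$, this yields \eqref{G}.

There remains the range $1.8<K\omega\le\sqrt{24}$. In it $S\ge8K/15-1$ and $1+v^2\ge(2700/K^2)^2$. Integrate in $v$ by \eqref{int} with $V=1$, and use $W\le K$. The contribution is at most
\[
\frac{K^{3/2}}{16K/15-10}\Big(\frac{K^2}{2700}\Big)^{8K/15-5}.
\]
For $16\le K\le32$ the first factor is less than $9.1$. The second is log-convex in $K$ and is less than $0.00025$ at both endpoints. So this range contributes less than $0.003$, and in class I
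\[
T<0.16+0.012+0.554+0.003<0.78 .
\]

16. Now let $(K,t)$ be in class II or III, and let $W_0,\beta_0$ be the bounds in the table. The quotient $\log(1+\xi/W_0)/\log(1+\xi/16)$ increases with $\xi$, because the quotient of the derivatives does. Hence, for $\xi_1\le y^2\le\xi_2\le30$, \eqref{S} and \eqref{S1} give
\[
\frac{-\log|\varphi(\theta)|}{\log(1+y^2/16)}\ge\frac{W_0}2(1-\beta_0\xi_2)\frac{\log(1+\xi_1/W_0)}{\log(1+\xi_1/16)} .
\]
For $(\xi_1,\xi_2)=(6.25,20)$ and $(20,30)$, the right side exceeds $7.25$ and $7.23$ in class II, and $7.46$ and $7.98$ in class III. So \eqref{G} holds for $6.25\le y^2\le30$.

There remains the range $y^2>30$, $L\ge W$. In it \eqref{S2} gives $S\ge8W/15-1\ge W/2$, and so $|\varphi|\le(1+y^2/31)^{-31/4}$. By \eqref{int} this range contributes less than $0.154$. Altogether
\[
T<0.051+0.012+0.554+0.154<0.78 ,
\]
and \eqref{T} is proved.

\medskip
17. From \eqref{T} we deduce the following statement.

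\emph{Let $(K,t)$ be admissible. Let $Y$ and $Y'$ be identically distributed integer random variables of variance at most $\delta\sigma^2$, with $X,Y,Y'$ independent. Suppose that $m=M+2\,\mathbb EY$ is an integer. Then the distribution $\nu$ of $X+Y+Y'$ satisfies}
\begin{equation}\label{conc}
2\nu(m)>\nu(m-1)+\nu(m+1).
\end{equation}

To prove it, put $D=Y+Y'-2\,\mathbb EY$. Fourier inversion and \eqref{phase} give
\[
2\nu(m)-\nu(m-1)-\nu(m+1)=\frac1\pi\int_0^\pi(2-2\cos\theta)\,|\varphi(\theta)|\;\mathbb E\cos(\alpha+\theta D)\,d\theta .
\]
Since $D$ has mean zero,
\[
\mathbb E\cos(\alpha+\theta D)\ge1-\frac{\gamma^2y^6}{72}-\delta y^2 .
\]
By the table, the right side is positive for $y\le2.5$ in each class. On this range we may therefore replace $|\varphi|$ by its lower bound $e^{-y^2/2}$. Also $2-2\cos\theta\ge0.9999\,\theta^2$ there.

The integrals $I_r=\int_0^{2.5}y^re^{-y^2/2}dy$ satisfy $I_{r+2}=(r+1)I_r-2.5^{r+1}e^{-3.125}$, and
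\[
I_0=1.2377\ldots,\quad I_2=1.1279\ldots,\quad I_4=2.697\ldots,
\]
\[
I_6=9.195\ldots,\quad I_8=37.55\ldots .
\]
So $\sigma^3$ times the integral over $y\le2.5$ is at least
\[
0.9999\,\big(I_2-\gamma^2I_8/72-\delta I_4\big).
\]
This exceeds $0.97$, $0.92$ and $0.87$ in the three classes. The rest of the integral, multiplied by $\sigma^3$, is at least $-T>-0.78$. This proves \eqref{conc}.

\medskip
18. Theorem 3, with $K$ written for $k$, follows at once. Given $K\ge16$ and $m\ge1685$, choose $t$ so that $M=m$. The pair is admissible by \eqref{adm}. With $Y=0$, \eqref{conc} reads
\[
2P_K(m)>q^{-1}P_K(m-1)+qP_K(m+1),
\]
and the inequality between the arithmetic and geometric means finishes the proof.

\medskip
19. To pass from one value of $k$ to its neighbours, we express all three numbers through the single series $H_K$. Put $m=n-k$, and write $[z^j]$ for the coefficient of $z^j$. Then
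\[
p(n,k+1)=[z^{m+1}]\,z^2H_K,\qquad p(n,k)=[z^{m+1}]\,z(1-z^K)H_K .
\]
By the monotonicity of $P_k$,
\[
p(n,k-1)=P_k(m+1)-P_k(m+1-k)\le[z^{m+1}]\,(1-z^K)^2H_K .
\]
Therefore, for every $\lambda>0$,
\begin{equation}\label{sq}
\lambda^2p(n,k-1)-2\lambda\,p(n,k)+p(n,k+1)\le[z^{m+1}]\,\big(z-\lambda(1-z^K)\big)^2H_K(z).
\end{equation}
Take $\rho=q^K$ and $\lambda=q/(1-\rho)$, and replace $z$ by $qz$. The polynomial being squared becomes
\[
\frac q{1-\rho}\,(z-1)\big(1+\rho z+\rho z^2+\cdots+\rho z^k\big).
\]
Accordingly, let $Y$ have the distribution
\[
\Pr(Y=0)=\frac1{1+k\rho},\qquad \Pr(Y=j)=\frac\rho{1+k\rho}\quad(1\le j\le k).
\]
The right side of \eqref{sq} is then a positive multiple of $\nu(m-1)-2\nu(m)+\nu(m+1)$. If \eqref{conc} holds, the quadratic on the left of \eqref{sq} takes a negative value. Its discriminant is then positive, and this is the inequality of Theorem 1.

\medskip
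20. It remains to check the hypotheses of \S17. With $w=k\rho/(1+k\rho)$ we have
\[
\operatorname{Var}Y=\frac{wK(2k+1)}6-\frac{w^2K^2}4\le\frac{(2k+1)^2}{36}<\frac{K^2}9 ,
\]
and also $\operatorname{Var}Y\le\mathbb EY^2\le\rho K^3/3$. Thus $\operatorname{Var}Y\le\delta\sigma^2$. Furthermore $2\,\mathbb EY=wK\le\min(K,\rho K^2)$.

Let $n>2000$ and $15\le k<n/2+1$, so that $m\ge1000$. By continuity we can choose $t$ with $M+2\,\mathbb EY=m$. If $K\le158$, then $M\ge m-K\ge2002-2K\ge1686$, and the pair is admissible by \eqref{adm}. If $K\ge159$, then $t>1/24$ would give
\[
m<948+K^2e^{-K/24}<982 ,
\]
which is false. So the pair is again admissible, and the inequality of Theorem 1 holds for these $k$.

For $k\le14$ it was proved in \S7. For $n/2+1\le k\le n-26$, the three numbers involved are $p(n-k+1)$, $p(n-k)$ and $p(n-k-1)$, and \eqref{NDP} applies.

It follows that $p(n,k+1)/p(n,k)$ decreases strictly for $1\le k\le n-26$. For $k\ge n-26$ this ratio is $p(n-k-1)/p(n-k)\le1$. Hence the row is unimodal, and Theorem 1 is proved.

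\medskip
21. For unequal parts we need differences of step $K$ instead of step $1$.

\emph{If $(K,t)$ is admissible and $M=m$ is an integer, then}
\begin{equation}\label{stepK}
P_K(m)^2>P_K(m-K)P_K(m+K).
\end{equation}

By Fourier inversion and the inequality of the means, it suffices to show that
\[
\sigma\int_0^\pi4\sin^2(K\theta/2)\,|\varphi(\theta)|\cos\alpha\,d\theta>0 .
\]
Put $\varepsilon=K/\sigma$. For $\theta\ge2.5/\sigma$, the weight $4\sin^2(K\theta/2)$ is at most $K^2(2-2\cos\theta)$. It is also at most $4\le0.642\,\sigma^2(2-2\cos\theta)$. By \eqref{T}, this range contributes less than $\min(0.78\,\varepsilon^2,\,0.51)$ in absolute value.

The range $y\le2.5$ contributes at least
\[
J(\varepsilon)=\int_0^{2.5}4\sin^2(\varepsilon y/2)\,g(y)\,dy,\qquad g(y)=e^{-y^2/2}\Big(1-\frac{0.27\,y^6}{72}\Big),
\]
where $g$ is positive and decreasing on $[0,2.5]$. If $\varepsilon\le0.8$, then
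\[
J(\varepsilon)\ge\varepsilon^2\big(I_2-0.27\,I_8/72-\varepsilon^2I_4/12\big)>0.84\,\varepsilon^2 .
\]
If $0.8\le\varepsilon\le1.25$, then $\varepsilon y<\pi$, and so $J(\varepsilon)\ge J(0.8)>0.53$. If $\varepsilon\ge1.25$, the second mean value theorem gives $\int_0^{2.5}g(y)\cos\varepsilon y\,dy\le1/\varepsilon$, and so
\[
J(\varepsilon)\ge2\,(I_0-0.27\,I_6/72)-1.6>0.8 .
\]
In every case the total is positive, and \eqref{stepK} follows.

\medskip
22. Now put $m=n-k(k+1)/2$ and $a=P_K$. Then
\[
Q(n,k+1)=a(m-K),\qquad Q(n,k)=a(m)-a(m-K),
\]
\[
Q(n,k-1)=P_k(m+k)-P_k(m)\le a(m+K)-2a(m)+a(m-K).
\]
Multiplying out, we obtain
\begin{equation}\label{Qred}
Q(n,k)^2-Q(n,k-1)Q(n,k+1)\ge a(m)^2-a(m-K)a(m+K).
\end{equation}
By \S7 we may assume $K\ge16$. We may also assume $m\ge K$, since otherwise $Q(n,k+1)=0$. Choose $t$ with $M=m$. By \S21, only admissibility has to be checked.

Suppose that $n\ge450000$. If $K\le947$, then $m\ge450000-447931>1685$. If $K\ge948$, then $m\ge948$. In both cases \eqref{adm} applies.

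Suppose instead that $n>2000$ and $k(k+2)\le n$. If $K\le32$, then $m\ge1505$, and \eqref{adm} applies. If $33\le K\le44$, then $m\ge1055$. If $K\ge45$, then
\[
m\ge K(K+1)/2-1\ge1034+46(K-45).
\]
On the other hand, $x/(e^x-1)\le1-x/2+x^2/12$ shows that at $t=1/32$ the first $45$ terms of $M$ sum to less than $1005$. Each later term is less than $32$. So for every $K\ge33$ the equation $M=m$ forces $t<1/32$, and the pair is admissible.

This proves the inequality of Theorem 2. For $n>2000$, the ratio $Q(n,k+1)/Q(n,k)$ therefore decreases as long as $k(k+2)\le n$. For larger $k$ with $Q(n,k)>0$ it is less than $1$, by \eqref{Qratio}. The row is thus unimodal, and Theorem 2 is proved.

\medskip
23. I close with what has not been proved. The thresholds $2000$, $1685$ and $450000$ come from the method, and I do not expect them to be sharp. Finding the true ones is now a finite computation for Theorems 1 and 2, which I have not carried out.

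For unequal parts there may be no threshold at all. By \eqref{Qred}, every row $Q(n,\cdot)$ would be log-concave if
\[
P_K(m)^2\ge P_K(m-K)\,P_K(m+K)
\]
held for all $K$ and $m$. This is immediate for $K=1$ and $K=2$, and \S21 proves it for every admissible pair. I have not been able to prove it in general.

\end{document}
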